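\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title[Semisimple group algebras of abelian $p$-groups]
{Semisimple group algebras of uncountable abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic different from $p$ whose $p$-power
cyclotomic extension is infinite, for example $K=\Q$. The group algebras $KG$
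of abelian $p$-groups were classified by Berman for countable $G$, and by
Berman and Mollov for direct sums of cyclic groups. We solve the isomorphism
problem when $G$ is an unbounded direct sum of torsion-complete groups of
arbitrary cardinality: an abelian $p$-group $H$ satisfies $KH\cong KG$ if and
only if $G$ and $H$ have the same values of certain cardinal invariants and
become isomorphic after adding direct sums of cyclic groups. The proof uses
Baire category to extract a homomorphism of groups from a homomorphism of
algebras. We also show that for general separable $p$-groups this criterion
fails, and that no countable list of cardinals bounded by $|G|$ classifies the
algebras.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Perlis and Walker \cite{pw}, two finite abelian groups $G$ and
$H$ with
$$\Q G\cong \Q H$$
are isomorphic. For infinite groups the algebra retains less information, and
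the isomorphism problem asks exactly how much: given an abelian group $G$ and
a field $K$, find all $H$ for which $KH\cong KG$ as $K$-algebras. We refer to
\cite{may} and \cite{karpilovsky} for general accounts. This paper concerns
the semisimple case of the problem for abelian $p$-groups, that is, the case
where the characteristic of $K$ is not $p$.

Berman \cite{berman} solved the problem for countable $p$-groups. He called $K$
a field \emph{of the first kind} if $K(\mu_{p^\infty})/K$ is infinite, as it is
for every finitely generated field. Berman and Mollov \cite{bm1,bm2} went on
to groups of arbitrary cardinality. For fields of the first kind they obtained
complete invariants when the first Ulm factor $G/\bigcap_np^nG$ is a direct sum
of cyclic groups, or \emph{$\Sigma$-cyclic} for short. The units of these
algebras were studied by Mollov \cite{mollov}. To our knowledge the
classification has not been carried further. The obstacle lies in the first
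Ulm factor, and hence in the \emph{separable} groups, those with
$\bigcap_np^nG=0$. A countable separable group is $\Sigma$-cyclic, but
uncountable ones are very varied.

After the $\Sigma$-cyclic groups, the basic separable groups are the
torsion-complete ones, such as the torsion subgroup of $\prod_n\Z/p^n\Z$. Both
classes are contained in the class of direct sums of torsion-complete groups
\cite[\S73]{fuchs}. For work on this class in characteristic $p$, see
\cite{brw} and \cite{danchev1}; semisimple algebras of some related groups are
considered in \cite{danchev2}. Our aim is to solve the isomorphism problem for
the unbounded groups in this class, over every field of the first kind.

To describe the answer, put
$$s(K)=\{\,n\ge0\mid K(\mu_{p^n})\neq K(\mu_{p^{n+1}})\,\},\qquad
\kappa_n(G)=\dim_{\F_p}p^nG/p^{n+1}G.$$
Let $G$ be an unbounded direct sum of torsion-complete $p$-groups and let $H$
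be any abelian $p$-group. We prove (Theorem~\ref{thm:main}) that $KH\cong KG$
if and only if
\begin{equation}\label{eqn:cardinals}
\kappa_n(G)=\kappa_n(H)\quad\text{for all }n\in s(K)\cup\{0\}
\end{equation}
and
\begin{equation}\label{eqn:stable}
G\oplus C\cong H\oplus C'\quad
\text{for some $\Sigma$-cyclic $p$-groups $C$ and $C'$.}
\end{equation}
If $G$ and $H$ are $\Sigma$-cyclic, then (\ref{eqn:stable}) is automatic and we
recover the classification of Berman and Mollov for such groups. If both are
torsion-complete, then (\ref{eqn:stable}) says that all but finitely many of
their Ulm invariants agree (Corollary~\ref{cor:complete}). For example, the
groups $\bigoplus_{n\in J}\Z/p^n\Z$, for infinite sets $J$ of positive
integers, all have the same rational group algebra, while the algebra of the
torsion subgroup of $\prod_{n\in J}\Z/p^n\Z$ determines $J$ exactly up to a
finite set.

An isomorphism $KG\cong KH$ amounts to a Galois-equivariant homeomorphism
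between the character groups, which need not respect the group laws. The main
point is that it nevertheless has a linear part. A category argument shows
that the elements of a torsion-complete summand of $G$ of given order and
large height, viewed as functions on the character group of $H$, have
boundedly many translates. A group of such functions is additive on a fixed
neighborhood of the origin, and this leads to a homomorphism $G\to H$
(Proposition~\ref{prop:linear}). The argument applies equally to direct sums of
groups whose subgroups $G[p^k]$ are of the second category. In the other
direction, conditions (\ref{eqn:cardinals}) and (\ref{eqn:stable}) are
sufficient for all unbounded separable groups (Theorem~\ref{thm:sufficient}).

We do not classify the algebras of all separable groups, but we show that
neither type of answer extends to them. There are $2^{2^{\aleph_0}}$ separable
groups with the same countable basic subgroup and pairwise non-isomorphic
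algebras (Proposition~\ref{prop:many}). There are also separable groups with
isomorphic algebras for which (\ref{eqn:stable}) fails
(Theorem~\ref{thm:nonlinear}). The second construction yields a separable group
$A$ which is not a direct factor of the group of normalized units of $p$-power
order in $KA$. It is modelled on the examples of Lipschitz equivalent,
non-isomorphic Banach spaces due to Aharoni and Lindenstrauss \cite{al} and
Godefroy and Kalton \cite{gk}.

Section~\ref{sec:background} collects the facts we need about abelian groups
and translates the problem into topological terms. We prove sufficiency of the
conditions in Section~\ref{sec:absorption}, construct the linear part in
Section~\ref{sec:linear}, and prove necessity in Section~\ref{sec:main}.
Section~\ref{sec:complete} makes the result explicit for torsion-complete
groups, and Section~\ref{sec:examples} contains the examples.

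\section{Group algebras and character groups}\label{sec:background}

\subsection{Notation and conventions}\label{subsec:notation}
Apart from Galois groups and character groups, all groups are abelian
$p$-groups, written additively. We write $G[p^k]$ for the kernel of $p^k$ and
$h(g)=\sup\{n\mid g\in p^nG\}\le\infty$ for the height of $g$. Groups carry the
$p$-adic topology, so a subgroup $A$ is closed if and only if $G/A$ is
separable. Heights and topologies on subgroups are those induced from the
ambient group. The standard facts recalled in this subsection can be found in
\cite[\S\S17--18, 26--33, 65--70]{fuchs}.

Subgroups of $\Sigma$-cyclic groups are $\Sigma$-cyclic. If $H$ is pure in $P$,
then any homomorphism from a $\Sigma$-cyclic group to $P/H$ lifts to $P$. Every
group $Q$ is the quotient of a $\Sigma$-cyclic group $C$ by a pure subgroup,
and then $(p^nC)[p]$ maps onto $(p^nQ)[p]$ for all $n$.

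A homomorphism $\varphi:A\to H$ which preserves heights on $A[p]$ preserves all
heights. Indeed, if $\varphi(a)\in p^nH$, then by induction on the order of $a$
we have $pa=p^{n+1}b$ for some $b$, and the hypothesis applies to $a-p^nb$.

Every group $G$ has a \emph{basic subgroup} $B=\bigoplus_a\gen{e_a}$, that is,
a pure $\Sigma$-cyclic subgroup with divisible quotient. A countable subgroup
of a separable group lies in a countable pure subgroup, which is
$\Sigma$-cyclic, and hence it lies in a basic subgroup. We let $f_n(G)$ denote
the number of $e_a$ of order $p^n$. These are the Ulm invariants of finite
index, and $\kappa_n(G)=\sum_{r>n}f_r(G)$. If $G$ is separable and unbounded,
then the $\kappa_n(G)$ form a non-increasing, hence eventually constant,
sequence of infinite cardinals.

The projections $B\to\gen{e_a}$ extend uniquely to $G$, and so define the
\emph{coordinates} of an element $g\in G$. For each $n$, all but finitely many
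coordinates of $g$ are divisible by $p^n$, and $g\in p^nG$ if and only if all of
them are. In particular the \emph{support} of $g$, the set of $e_a$ at which its
coordinate is non-zero, is countable. For each $N$ there is a decomposition
$G=G_0\oplus G'$ with $p^NG_0=0$ and $G'[p]=(p^NG)[p]$. We call $G'$ an
\emph{$N$-tail} of $G$; it contains $p^NG$.

A group is \emph{torsion-complete} if it is the torsion subgroup of the
$p$-adic completion of a $\Sigma$-cyclic group. Such a group $G$ is determined
by the $f_n(G)$, and each $G[p^k]$ is a complete metric space.

\subsection{Large subgroups}
Following Pierce \cite{pierce}, for a strictly increasing sequence
$u=(u_0,u_1,\ldots)$ of non-negative integers we put
$$G(u)=\{\,g\in G\mid h(p^ig)\ge u_i\text{ for all }i\,\},$$
and we call subgroups of this form \emph{large}. Note that $G(u)$ contains
$(p^{u_{k-1}}G)[p^k]$ for each $k\ge1$. If $G$ is cyclic of order $p^n$, then
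$G(u)$ has order $p^k$, where $k$ is the number of $i$ with $u_i<n$.

\begin{lemma}\label{lem:large}
Let $B$ be a basic subgroup of $G$.
\begin{enumerate}
\item For any integers $N_1,N_2,\ldots\ge0$, the subgroup
$\sum_k(p^{N_k}G)[p^k]$ contains a large subgroup $G(u)$ with $u_0\ge N_1$.
\item Every $g\in G$ is congruent modulo $G(u)$ to an element of $B$ with
support contained in that of $g$, and $B\cap G(u)=B(u)$. Hence
$G/G(u)\cong\bigoplus_a\gen{e_a}/\gen{e_a}(u)$ is $\Sigma$-cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that the $N_k$ are non-decreasing. Put $u_i=N_{i+1}+i$,
so that $(p^{N_k}G)[p^k]\subset G(u)$. If $g\in G(u)$ has order $p^k$, then
$p^{k-1}g=p^{k-1}g'$ for some $g'\in(p^{N_k}G)[p^k]$, and we conclude by
induction on the order.

For (2), suppose that $p^kg=0$, and let $b$ be the sum of the coordinates of
$g$ which are not divisible by $p^{u_{k-1}}$. Then
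$g-b\in(p^{u_{k-1}}G)[p^k]\subset G(u)$. The equality $B\cap G(u)=B(u)$ holds
because $B$ is pure.
\end{proof}

\subsection{Stable isomorphism}
We say that $G$ and $H$ are \emph{stably isomorphic} if they satisfy
(\ref{eqn:stable}), and that a homomorphism is \emph{negligible} if it factors
through a $\Sigma$-cyclic group. The usual criterion for isomorphism in a
stable category takes the following form.

\begin{lemma}\label{lem:stable}
The groups $G$ and $H$ are stably isomorphic if and only if there are
homomorphisms $\varphi:G\to H$ and $\varphi':H\to G$ such that
$\varphi'\varphi-1$ and $\varphi\varphi'-1$ are negligible.
\end{lemma}
\begin{proof}
Given an isomorphism (\ref{eqn:stable}), take for $\varphi$ and $\varphi'$ the
relevant components of it and its inverse. Conversely, write
$1-\varphi'\varphi=ba$ with $a:G\to C$, $b:C\to G$ and $C$ $\Sigma$-cyclic. Then
$j=(\varphi,a):G\to H\oplus C$ has the left inverse $q=(\varphi',b)$, so
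$H\oplus C\cong G\oplus C'$, where $C'$ is the image of the idempotent $1-jq$.
All four components of this idempotent are negligible. Therefore $C'$ embeds
in a $\Sigma$-cyclic group, and is itself $\Sigma$-cyclic.
\end{proof}

\subsection{The Galois action on characters}\label{subsec:galois}
From now on $K$ is a field of the first kind, of characteristic different from
$p$. We identify $\mu_{p^\infty}$ with the discrete group $\Lambda=\Q_p/\Z_p$,
and put
$$K_\infty=K(\mu_{p^\infty}),\qquad \Gamma=\Gal(K_\infty/K),\qquad
\Gamma_n=\Gal(K_\infty/K(\mu_{p^n})).$$
Thus $\Gamma$ is an open subgroup of $\Z_p^\times$. We write $s$ for $s(K)$ and
fix an integer $n_K$ such that $s$ contains every $n\ge n_K$.

Let $X(G)=\Hom(G,\Lambda)$, a profinite $\Z_p$-module on which $\Gamma$ acts by
multiplication. We regard elements of $G$ as functions on $X(G)$, and write
$A^\perp$ for the common zero set of a subset $A$. By Pontryagin duality, if
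$A$ is a subgroup, then $A^\perp=X(G/A)$, an element of $G$ vanishing on
$A^\perp$ lies in $A$, and every continuous homomorphism $A^\perp\to\Lambda$ is
the restriction of an element of $G$. The open subgroups of $X(G)$ are the
$E^\perp$ with $E$ finite.

Define the \emph{level} of a torsion point $x\in X(G)$ to be the least $n\in s$
with $p^nx=0$. The stabilizer of a point of level $n$ is $\Gamma_n$, and points
of infinite order have trivial stabilizer. Therefore
\begin{equation}\label{eqn:fixed}
X(G)^{\Gamma_n}=X(G)[p^n]=(p^nG)^\perp\qquad\text{for }n\in s.
\end{equation}

\begin{lemma}\label{lem:fourier}
We have $KG\cong KH$ if and only if there is a $\Gamma$-equivariant
homeomorphism $X(H)\to X(G)$. It may be chosen to send $0$ to $0$.
\end{lemma}
\begin{proof}
The $\Gamma$-space $X(G)$ is the set of $K$-algebra homomorphisms
$KG\to K_\infty$ with the topology of pointwise convergence, so it is
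determined by $KG$. Conversely, the Fourier transforms for the finite
subgroups of $G$ identify $K_\infty G$ with the algebra of locally constant
functions $X(G)\to K_\infty$, and $KG$ with the subalgebra of
$\Gamma$-equivariant functions. Finally, the image of $0$ is fixed by $\Gamma$,
so we may compose with translation by its negative.
\end{proof}

\begin{lemma}\label{lem:invariants}
Suppose that $KH\cong KG$ and that $G$ is separable. Then $H$ is separable. If
moreover $G$ is unbounded, then so is $H$, and (\ref{eqn:cardinals}) holds.
\end{lemma}
\begin{proof}
By (\ref{eqn:fixed}), a homeomorphism as in Lemma~\ref{lem:fourier} respects
the subsets $X[p^n]$ for $n\in s\cup\{0\}$. A group is separable if and only if
the union of these subsets is dense, and bounded if and only if one of them is
the whole space. Now let $G$ be separable and unbounded, and let $m<n$ lie in
$s\cup\{0\}$. The open subgroups of $X(G)[p^n]$ containing $X(G)[p^m]$ form a
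base of neighborhoods of $X(G)[p^m]$ in $X(G)[p^n]$. They correspond to the
finite subgroups of $p^mG/p^nG$, a group of infinite cardinality $\kappa_m(G)$.
Hence $\kappa_m(G)$ is the least cardinality of such a base.
\end{proof}

\section{Absorption of direct sums of cyclic groups}\label{sec:absorption}

In this section we show that adding a $\Sigma$-cyclic group which is not too
large does not change the group algebra. Since $G$ may have no unbounded
$\Sigma$-cyclic summand, we work with a basic subgroup $B$, and construct a
homeomorphism which does not disturb the restriction of characters to $B(u)$.

\subsection{The countable case}

\begin{lemma}\label{lem:countable}
Let $B=\bigoplus_{t\ge1}B_t$ with $B_t$ cyclic of order $p^{n_t}$, and let
$L=\bigoplus_tp^{m_t}B_t$. Assume that $(n_t)$ and $(m_t)$ are non-decreasing,
that $1\le m_t\le n_t$, and that $n_t\le m_t+m_{t-1}$ for $t\ge2$. Let $C$ be a
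countable $\Sigma$-cyclic group, and assume that for each $n\in s$ with
$p^n(B\oplus C)\ne0$ we have $m_t>n$ for large $t$. Then there is a
$\Gamma$-equivariant homeomorphism $X(B\oplus C)\to X(B)$ commuting with the
restriction maps to $X(L)$.
\end{lemma}
\begin{proof}
We argue back and forth. Write $C=\bigoplus_{t\ge1}C_t$ with each $C_t$ finite,
and put
$$X_j=\prod_{t\le j}X(B_t),\qquad X_j'=\prod_{t\le j}X(B_t\oplus C_t),\qquad
Z_{i,j}=\prod_{i<t\le j}X(p^{m_t}B_t).$$
We assign a \emph{weight} in $s$ to each point of these finite $\Gamma$-sets.
On $X_j$ and $X_j'$ it is the level. The weight of $z\in Z_{i,j}$ is the least
level of a point of $\prod_{i<t\le j}X(B_t)$ restricting to $z$. On a product
we take the maximum of the weights, which is consistent with
$Z_{i,l}=Z_{i,j}\times Z_{j,l}$. A point of weight at most $n$ is fixed by
$\Gamma_n$. Call a $\Gamma$-map \emph{strict} if for every $n\in s$ it maps the
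points of weight at most $n$ onto the points of weight at most $n$. The natural
maps $X_j\to X_i\times Z_{i,j}$ and $X'_j\to X'_i\times Z_{i,j}$ are strict.

For $i\le j$, call a $\Gamma$-map $f:X_j'\to X_i$ \emph{admissible} if it
commutes with the maps to $Z_{0,i}$ and the induced map
$X_j'\to X_i\times Z_{i,j}$ is strict. Define admissible maps $X_j\to X_i'$ in
the same way. We claim that, given an admissible $f:X_j'\to X_i$, there are
$l>j$ and an admissible $g:X_l\to X_j'$ such that $fg$ is the natural
projection. The proof will apply equally with $X$ and $X'$ interchanged.
Starting from $i=j=0$, we then obtain a sequence
$$X_0\longleftarrow X_0'\longleftarrow X_{j_1}\longleftarrow X'_{j_2}
\longleftarrow X_{j_3}\longleftarrow\cdots$$
in which the composite of two consecutive maps is the projection. Passing to
the limit gives the lemma.

To prove the claim, put $P=X_i\times Z_{i,l}$ and $Y=X_j'\times Z_{j,l}$. The
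natural map $\pi:X_l\to P$ and the map $\sigma:Y\to P$ induced by $f$ are
strict. It suffices to find a strict map $\tilde g:X_l\to Y$ with
$\sigma\tilde g=\pi$, since its first component $g$ then has the required
properties.

Let $v\in P$, with stabilizer $\Gamma_v$. The fiber $Y_v=\sigma^{-1}(v)$ has at
most $|X_j'|$ points. We show that for all large $l$, independently of $v$, the
following holds for every $n\in s$:
\begin{quote}
$(*)$\quad the number of $\Gamma_v$-orbits of level $n$ in $\pi^{-1}(v)$ is at
least the number of points of weight $n$ in $Y_v$.
\end{quote}
We may assume that $Y_v$ contains a point $(x',z)$ of weight $n$. If $n=0$,
then this point and $v$ are both zero, and $(*)$ is clear. Suppose that
$n\ge1$. Since $\pi$ is strict, the points of level at most $n$ in
$\pi^{-1}(v)$ form a coset of $R[p^n]$, where $R=\ker\pi$. Note that $R$
contains $\prod_{i<t\le l}\Z/p^{m_t}\Z$.

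For large $l$, at least half of these points have level exactly $n$. If $v$
has weight $n$, then all of them do. Otherwise $z$ has weight less than $n$, so
$x'$ has level $n$, and $p^{n'}(B\oplus C)\ne0$ for the predecessor $n'$ of $n$
in $s$. Only finitely many $n'$ arise from points of $X_j'$, so for large $l$
we have $m_l>n'$, and hence $R[p^{n'}]\ne R[p^n]$.

Next, $n\le n_l+c$ for a constant $c\ge0$ depending only on $n_K$ and $X_j'$.
Therefore
$$\min(n,m_l)+\min(n,m_{l-1})\ge\min(n,n_l)\ge n-c,$$
and $|R[p^n]|\ge p^{\,l-i-2+n-c}$. An orbit of level $n$ has at most $p^n$
points, so there are at least $p^{\,l-i-2-c}/2$ such orbits. This exceeds
$|X_j'|$ for large $l$, which proves $(*)$.

Now let $v$ run through representatives for the $\Gamma$-orbits in $P$, and $x$
through representatives for the $\Gamma_v$-orbits in $\pi^{-1}(v)$. Since
$\sigma$ is strict, we can choose $\tilde g(x)\in Y_v$ of weight at most the
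level of $x$. By $(*)$ we can arrange that every point of $Y_v$ is the image of
some $x$ whose level equals its weight. The stabilizer of $x$ fixes
$\tilde g(x)$, so $\tilde g$ extends to a $\Gamma$-map, which is strict by
construction.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:absorb}
Let $G$ be separable and unbounded, and let $C$ be a $\Sigma$-cyclic group with
$\kappa_n(C)\le\kappa_n(G)$ for all $n\in s\cup\{0\}$. Then
$K[G\oplus C]\cong KG$.
\end{proposition}
\begin{proof}
Let $\kappa$ be the eventual value of $\kappa_n(G)$. Then $C$ is the direct sum
of a group of cardinality at most $\kappa$ and finitely many groups
$(\Z/p^m\Z)^{(\lambda)}$ with $\lambda>\kappa$. Adding one of these summands to
$G$ does not change $\kappa_n(G)$ for $n\in s\cup\{0\}$, so we may treat them
separately.

Suppose first that $C=(\Z/p^m\Z)^{(\lambda)}$ with $\lambda>\kappa$, and let $n$
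be the largest element of $s\cup\{0\}$ less than $m$. Since
$\kappa<\lambda\le\sum_{r>n}f_r(G)$, we have $f_r(G)\ge\lambda$ for some $r>n$.
Thus $G$ has a summand which is the direct sum of $\lambda$ copies of
$B=(\Z/p^r\Z)^{(\aleph_0)}$. Every element of $s$ less than $m$ is less than
$r$, so Lemma~\ref{lem:countable}, with $n_t=m_t=r$, gives
$X(B\oplus\Z/p^m\Z)\cong X(B)$. We conclude by taking the product of $\lambda$
copies of this homeomorphism.

Suppose now that $|C|\le\kappa$, and let $B$ be a basic subgroup of $G$. Choose
$n_1<n_2<\cdots$ with $n_t\ge2t+1$ and $f_{n_t}(G)\ne0$. If $\kappa$ is
uncountable, choose them so that the $f_{n_t}(G)$ are non-decreasing with
supremum $\kappa$; then each ordinal $\nu<\kappa$ is less than $f_{n_t}(G)$ for
all large $t$. In either case we can write
$$B=B'\oplus\bigoplus_\nu B^\nu,\qquad
B^\nu\cong\bigoplus_{t\ge t(\nu)}\Z/p^{n_t}\Z,\qquad C=\bigoplus_\nu C^\nu,$$
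with each $C^\nu$ countable. Here there is a single index $\nu$ if
$\kappa=\aleph_0$, and there are $\kappa$ indices otherwise.

Put $u_{t-1}=n_t-1$ and $m_t=n_t-t$. For a cyclic group $B_t$ of order
$p^{n_t}$ we have $B_t(u)=p^{m_t}B_t$. The $m_t$ are non-decreasing and
$m_t\ge t+1$, so $n_t\le m_t+m_{t-1}$. Thus Lemma~\ref{lem:countable} applies to
$B^\nu$, $B^\nu(u)$ and $C^\nu$. Taking products, we obtain a
$\Gamma$-equivariant homeomorphism $X(B\oplus C)\cong X(B)$ over $X(B(u))$. By
Lemma~\ref{lem:large} we have $G=B+G(u)$ and $B\cap G(u)=B(u)$. Hence
\begin{align*}
X(G\oplus C)&=X(B\oplus C)\times_{X(B(u))}X(G(u))\\
&\cong X(B)\times_{X(B(u))}X(G(u))=X(G).\qedhere
\end{align*}
\end{proof}

\subsection{A sufficient condition for isomorphism}

\begin{theorem}\label{thm:sufficient}
If $G$ and $H$ are unbounded separable groups satisfying (\ref{eqn:cardinals})
and (\ref{eqn:stable}), then $KG\cong KH$.
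\end{theorem}
\begin{proof}
Let $\kappa$ be the common eventual value of $\kappa_n(G)$ and $\kappa_n(H)$.
Write $G=G_0\oplus G'$ and $H=H_0\oplus H'$, where $G_0$ and $H_0$ are bounded
and the tails $G'$ and $H'$ have basic subgroups of cardinality $\kappa$.
Bounded groups are $\Sigma$-cyclic, so we may identify $G'\oplus C$ with
$H'\oplus C'$ for some $\Sigma$-cyclic $C$ and $C'$. Fix decompositions of $C$
and $C'$ into cyclic groups.

The projection of a basic subgroup of $G'$ to $C'$ lies in a sum of at most
$\kappa$ of the cyclic summands. The projection of $G'$ lies in the same sum,
because a divisible group maps trivially to a $\Sigma$-cyclic one. The same
applies to the projection of $H'$ to $C$. Enlarging the two sums alternately
countably many times, we obtain summands $C_1\subset C$ and $C_1'\subset C'$ of
cardinality at most $\kappa$ with $G'\oplus C_1=H'\oplus C_1'$.
Proposition~\ref{prop:absorb} now gives
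\[KG\cong K[G\oplus H_0\oplus C_1]\cong K[H\oplus G_0\oplus C_1']\cong KH.
\qedhere\]
\end{proof}

\section{The linear part of an equivariant map}\label{sec:linear}

\subsection{Functions with few translates}
Let $X$ be a profinite abelian group. For a locally constant function
$f:X\to\Lambda$, let $r(f)$ be the order of the finite group of functions
generated by the translates of $f$. Clearly $r(f\pm f')\le r(f)r(f')$. By the
\emph{row group} of a finite matrix over $\Lambda$ we mean the group generated
by its rows. Then $r(f)$ is the maximal order of the row group of a matrix
$(f(x_i+y_j))$ with $x_i,y_j\in X$.

The following lemma is a non-linear analogue of the fact that a space of
matrices of bounded rank has a large common block of zeros \cite{flanders}.

\begin{lemma}\label{lem:rank}
Let $\mathcal F$ be a group of locally constant functions $X\to\Lambda$
vanishing at $0$. If $r$ is bounded on $\mathcal F$, then there is an open
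subgroup of $X$ on which every $f\in\mathcal F$ is additive.
\end{lemma}
\begin{proof}
Put $c_f(a,b)=f(a+b)-f(a)-f(b)$. For any $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$
in $X$, the row group of $(c_f(a_i,b_j))$ has order at most $r(f)$. Indeed, the
$i$-th row is the image of the function $f(a_i+\cdot)-f$ under the homomorphism
$F\mapsto(F(b_j)-F(0))_j$.

Suppose that the conclusion fails. We can then choose inductively
$f_i\in\mathcal F$ and $a_i,b_i\in X$ such that $c_{f_i}(a_i,b_i)\ne0$, while
$f_1,\ldots,f_{i-1}$ are invariant under translation by $a_i$ and by $b_i$.
Thus $c_{f_t}(a_i,b_j)=0$ whenever $t<\max(i,j)$.

Fix $m$ and consider $f=\sum_{t\le m}\epsilon_tf_t$ with $\epsilon_t\in\{0,1\}$.
Let $M_t$ be the matrix $(c_f(a_i,b_j))_{t\le i,j\le m}$, and let $R_t$ be its
row group, with $R_{m+1}=0$. The matrix $M_t$ depends only on
$\epsilon_t,\ldots,\epsilon_m$. Changing $\epsilon_t$ changes its upper left
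entry and no other.

Let $R_t'\subset R_t$ be generated by the rows other than the first. It is
independent of $\epsilon_t$, and deleting the first column maps it onto
$R_{t+1}$. If $|R_t|=|R_{t+1}|$, then this map is injective and the first row
of $M_t$ lies in $R_t'$, so the first entry of that row is determined by the
remaining ones. Hence $|R_t|=|R_{t+1}|$ for at most one value of $\epsilon_t$.
Choosing $\epsilon_m,\ldots,\epsilon_1$ in turn, we obtain
$r(f)\ge|R_1|\ge p^m$. For large $m$ this is a contradiction.
\end{proof}

\subsection{Construction of the linear part}
Category arguments are a standard tool for homomorphisms from torsion-complete
groups to direct sums; see \cite[\S71]{fuchs}. We isolate the property that we
need.

\begin{definition}
A separable group $G$ is a \emph{Baire group} if for every $k$ the space
$G[p^k]$ is not a countable union of nowhere dense subsets.
\end{definition}

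Thus whenever $G[p^k]$ is a countable union of closed sets, one of them
contains a coset of some $(p^NG)[p^k]$. Torsion-complete groups, and in
particular finite groups, are Baire groups. Further examples appear in
Section~\ref{sec:examples}.

\begin{proposition}\label{prop:linear}
Let $G$ be a Baire group, let $H$ be separable, and let $\psi:X(H)\to X(G)$ be
a continuous $\Gamma$-equivariant map with $\psi(0)=0$. Then there is a
homomorphism $\varphi:G\to H$ with the following property: for each $k\ge1$
there are an integer $N_k$ and a finite subgroup $F_k\subset H$ such that
$$g\circ\psi=\varphi(g)\ \text{ on }F_k^\perp\qquad
\text{for all }g\in(p^{N_k}G)[p^k].$$
\end{proposition}
\begin{proof}
By (\ref{eqn:fixed}), $\psi$ maps $X(H)[p^n]$ into $X(G)[p^n]$ for $n\in s$. So
for such $n$, the restriction of $g\circ\psi$ to $X(H)[p^n]$ depends only on $g$
modulo $p^nG$. Since the torsion of $X(H)$ is dense, an inequality
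$r(g\circ\psi)>R$ is witnessed by a matrix $(g(\psi(x_i+y_j)))$ with the $x_i$
and $y_j$ in some $X(H)[p^n]$. It follows that the sets
$$\{\,g\in G[p^k]\mid r(g\circ\psi)\le R\,\},\qquad R=1,2,\ldots,$$
are closed. One of them therefore contains a coset of $(p^{N_k}G)[p^k]$ for
some $N_k\ge n_K$, and $r(g\circ\psi)\le R^2$ on this subgroup. By
Lemma~\ref{lem:rank} and duality, there is a finite subgroup $F_k\subset H$ such
that for every $g\in(p^{N_k}G)[p^k]$ the function $g\circ\psi$ agrees on
$F_k^\perp$ with an element of $H$.

It remains to make these elements the values of a single homomorphism. Choose
a basic subgroup $\bigoplus_a\gen{e_a}$ of $H$ containing all the $F_k$, and
enlarge each $F_k$ to be a sum of finitely many of the $\gen{e_a}$. The
coordinates embed $H$ as a pure subgroup of the torsion subgroup $P$ of
$\prod_a\gen{e_a}$. Identify each $\gen{e_a}$ with a subgroup of $\Lambda$, so
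that the $a$-th coordinate becomes a point $x_a\in X(H)$ of the same order as
$e_a$.

Define $\varphi_0:G\to P$ by letting the $a$-th coordinate of $\varphi_0(g)$ be
$g(\psi(x_a))$ if $e_a$ has order greater than $p^{n_K}$, and $0$ otherwise.
This lies in $\gen{e_a}$ by (\ref{eqn:fixed}). If $g\in p^{n_K}G$, then the
$a$-th coordinate is $g(\psi(x_a))$ for every $a$.

Let $g\in(p^{N_k}G)[p^k]$, and let $y\in H$ agree with $g\circ\psi$ on
$F_k^\perp$. If $e_a\notin F_k$, then $x_a\in F_k^\perp$, so $\varphi_0(g)$ and
$y$ have the same $a$-th coordinate. Hence $\varphi_0(g)\in y+F_k$. Thus
$\varphi_0(g)$ lies in $H$ and agrees with $g\circ\psi$ on $F_k^\perp$.

By Lemma~\ref{lem:large}, we have $\varphi_0(G(u))\subset H$ for some $u$, and
the induced map $G/G(u)\to P/H$ lifts to $P$. Subtracting this lift from
$\varphi_0$ gives a homomorphism $\varphi:G\to H$ which agrees with $\varphi_0$
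on $G(u)$. It has the required property once $N_k$ is increased to be at least
$u_{k-1}$.
\end{proof}

\section{The isomorphism theorem}\label{sec:main}

\subsection{Matched pairs}
Let $G$ and $H$ be separable groups with $KG\cong KH$. We use
Lemma~\ref{lem:fourier} to identify $X(G)$ and $X(H)$ with a single pointed
$\Gamma$-space $X$, and we call $(G,H)$ a \emph{matched pair}. Both $G$ and $H$
are then groups of functions $X\to\Lambda$, but they correspond to different
group laws on $X$. The sets $E^\perp$, for finite $E\subset G$, form a base of
neighborhoods of $0$, as do the sets $F^\perp$ for finite $F\subset H$. By
(\ref{eqn:fixed}) we have
$$(p^nG)^\perp=(p^nH)^\perp\qquad\text{for }n\ge n_K.$$
If $A\subset G$ is a closed subgroup and $A'\subset H$ is a subgroup with the
same zero set, then $A'$ is closed by Lemma~\ref{lem:invariants}, and
restriction to this zero set makes $(G/A,H/A')$ a matched pair.

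\begin{lemma}\label{lem:embedding}
Let $(G,H)$ be a matched pair, $A$ a direct summand of $G$, and
$\varphi:A\to H$ a homomorphism. Let $E\subset G$ be a finite subgroup such that
$a=\varphi(a)$ on $E^\perp$ for all $a\in A[p]$.
\begin{enumerate}
\item If $N\ge n_K$ and $E\cap p^NG=0$, then $\varphi$ preserves heights on
$(p^NA)[p]$.
\item If $\varphi$ preserves heights on $A[p]$, then it preserves all heights
and $\varphi(A)$ is closed in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in(p^NA)[p]$, and suppose that $\varphi(a)\in p^nH$ with $n\ge N$. Then
$a$ vanishes on $(E+p^nG)^\perp$, so $a\in e+p^nG$ for some $e\in E$. Since
$e\in E\cap p^NG=0$, this proves (1).

In (2), the first assertion was noted in \S\ref{subsec:notation}, and it shows
that $\varphi(A)$ is pure. If $\varphi(A)$ is not closed, then $H/\varphi(A)$
has an element of order $p$ and infinite height. By purity it is represented by
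some $y\in H[p]$. For each $n$ choose $a_n\in A$ with $y-\varphi(a_n)\in p^nH$.
Then $pa_n\in p^{n+1}A$, so we may assume that $a_n\in A[p]$.

For $n\ge n_K$ the functions $y$ and $a_n$ agree on $E^\perp\cap(p^nG)^\perp$.
These sets form an increasing sequence of subgroups of $X(G)$ whose union is
dense in $E^\perp$. Hence $y$ is additive on $E^\perp$ for the group law of
$X(G)$, and so agrees there with some $g\in G$. Now $g-a_n\in E+p^nG$ for all
$n\ge n_K$. Since $E$ is finite, a subsequence of the $a_n$ converges in $G$.
Its limit $a$ lies in the closed subgroup $A$, and $y=\varphi(a)$, a
contradiction.
\end{proof}

\subsection{A chain of closed subgroups}
The neighborhoods supplied by Proposition~\ref{prop:linear} vary from one
summand of $G$ to another. To handle arbitrarily many summands, we build $H$ by
a transfinite chain, in the manner of Hill's chains of nice subgroups
\cite[\S\S79--81]{fuchs}.

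\begin{proposition}\label{prop:chain}
Let $(G,H)$ be a matched pair, where $G=\bigoplus_{i\in I}G_i$ is a direct sum
of non-zero Baire groups. Then there are a homomorphism $\varphi:G\to H$, large
subgroups $L_i\subset G_i$, and a continuous well-ordered chain of closed
subgroups from $0$ to $H$, in which each step $M\subset M'$ is of one of the
following types:
\begin{enumerate}
\item[(a)] $M'/M$ is finite;
\item[(b)] $M'=M+\varphi(L_i)$ for some $i$, and
$h(z+\varphi(g))=\min(h(z),h(g))$ for all $z\in M$ and $g\in L_i$.
\end{enumerate}
Moreover every $i\in I$ occurs in a step of type {\rm(b)}.
\end{proposition}
\begin{proof}
Define $\varphi$ on $G_i$ by applying Proposition~\ref{prop:linear} to the map
$X(H)=X(G)\to X(G_i)$. By Lemma~\ref{lem:large}, there are a large subgroup
$L_i^0\subset G_i$, a countable subgroup $D_i\subset G$ and a finite subgroup
$E_i\subset G$ such that
$$g=\varphi(g)\text{ on }D_i^\perp\ \text{ for }g\in L_i^0,\qquad
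g=\varphi(g)\text{ on }E_i^\perp\ \text{ for }g\in L_i^0[p].$$
Fix a basis for a basic subgroup of each $G_i$; their union is a basis for a
basic subgroup of $G$. For each $g\in G$ choose a finite subset $F(g)\subset H$
such that $g$ vanishes on $F(g)^\perp$. For each $y\in H$ choose similarly a
finite subset $E(y)\subset G$.

For a subset $\Omega$ of the disjoint union $G\sqcup H$, let $I(\Omega)$ be the
set of $i$ such that some element of $\Omega\cap G$ has a non-zero component in
$G_i$. Call $\Omega$ \emph{saturated} if it contains
\begin{itemize}
\item $F(g)$ and the support of $g$, for each $g\in\Omega\cap G$;
\item $E(y)$, for each $y\in\Omega\cap H$;
\item $D_i$, for each $i\in I(\Omega)$.
\end{itemize}
Unions of saturated sets are saturated, and every element lies in a countable
saturated set. So $G\sqcup H$ is the union of a continuous well-ordered chain of
saturated sets $\Omega_\nu$, with $\Omega_0$ empty and each
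$\Omega_{\nu+1}\setminus\Omega_\nu$ countable. Put $I_\nu=I(\Omega_\nu)$.

We choose the large subgroups $L_i\subset L_i^0$ by induction on $\nu$. Once
they have been chosen for $i\in I_\nu$, put
$$G^\nu=\gen{\Omega_\nu\cap G}+\sum_{i\in I_\nu}L_i,\qquad
H^\nu=\gen{\Omega_\nu\cap H}+\sum_{i\in I_\nu}\varphi(L_i).$$
By saturation, $\Omega_\nu\cap G$ and $\Omega_\nu\cap H$ have the same zero set,
and it is contained in $D_i^\perp$ for each $i\in I_\nu$. Hence
$(G^\nu)^\perp=(H^\nu)^\perp$. By Lemma~\ref{lem:large}(2), the group $G^\nu$ is
generated by the $L_i$ for $i\in I_\nu$ and the basis elements lying in
$\Omega_\nu$. Therefore $\ol G=G/G^\nu$ is the direct sum of a $\Sigma$-cyclic
group and the $G_i$ for $i\notin I_\nu$, and so is separable. It follows that
$H^\nu$ is closed, and that $\ol G$ and $\ol H=H/H^\nu$ form a matched pair. The
$H^\nu$ form a continuous chain with union $H$. It remains to choose the $L_i$
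for $i\in I_{\nu+1}\setminus I_\nu$ and to refine the step
$H^\nu\subset H^{\nu+1}$.

Label the indices in $I_{\nu+1}\setminus I_\nu$ as $1,2,\ldots$, and the
elements of $H$ in $\Omega_{\nu+1}\setminus\Omega_\nu$ as $y_1,y_2,\ldots$,
padding finite lists with zero groups or zero elements. We regard
$G_1,G_2,\ldots$ as summands of $\ol G$, and write $\ol\varphi$ for the induced
map from their sum to $\ol H$. We construct inductively integers $N_r\ge n_K$,
$N_r$-tails $G_r'$ of $G_r$, and large subgroups
$L_r\subset L_r^0\cap p^{N_r}G_r$ of $G_r$, such that $\ol\varphi$ preserves
heights on $A_r=G_1'\oplus\cdots\oplus G_r'$ and $\ol\varphi(A_r)$ is closed.

Suppose that this has been done up to $r-1$. Large subgroups are closed, so
$J=\ol\varphi(L_1+\cdots+L_{r-1})$ is closed in $\ol H$. Let $F$ be the image of
$\gen{y_1,\ldots,y_r}$ in $\ol H$, and $E$ the image of $E_1+\cdots+E_r$ in
$\ol G$. Both are finite, so we can choose $N_r\ge n_K$ such that
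\begin{enumerate}
\item[(i)] $(p^{N_r}G_r)[p]\subset L_r^0$;
\item[(ii)] $E\cap p^{N_r}\ol G=0$;
\item[(iii)] every element of $(J+F)\setminus J$ has height less than $N_r$ in
$\ol H$.
\end{enumerate}
Take any $G_r'$ and $L_r$ of the required form. By (i), we have
$a=\ol\varphi(a)$ on $E^\perp$ for all $a\in A_r[p]$. If $h(a)\ge N_r$, then
$h(\ol\varphi(a))=h(a)$ by (ii) and Lemma~\ref{lem:embedding}(1). If
$h(a)<N_r$, the same follows from the inductive hypothesis, since $a$ is
congruent modulo $p^{N_r}G_r$ to an element of $A_{r-1}[p]$.
Lemma~\ref{lem:embedding}(2) now completes the inductive step.

Put
$$M_r=H^\nu+\gen{y_1,\ldots,y_r}+\varphi(L_1+\cdots+L_r),\qquad
M_r^-=M_{r-1}+\gen{y_r}.$$
These subgroups are closed, because their images in $\ol H$ are finite
extensions of closed subgroups. Their union is $H^{\nu+1}$, and
$M_{r-1}\subset M_r^-$ is of type (a).

To see that $M_r^-\subset M_r$ is of type (b), let $z\in M_r^-$ and $g\in L_r$.
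The image $\ol z$ of $z$ lies in $J+F$. We have
$h(\ol z+\ol\varphi(g))\le h(g)$: if $\ol z\in J$ this holds because
$\ol\varphi$ preserves heights on $A_r$, and otherwise it follows from (iii).
Hence in $H$ we have
$$h(z+\varphi(g))\le h(g)\le h(\varphi(g)).$$
This implies that $h(z)\ge h(z+\varphi(g))$ as well, and the equality in (b)
follows.
\end{proof}

\subsection{Extension of homomorphisms}
We keep the notation of Proposition~\ref{prop:chain} and put
$L=\bigoplus_iL_i$.

\begin{lemma}\label{lem:lift}
Let $\pi:C\to Q$ be a homomorphism mapping $(p^nC)[p]$ onto $(p^nQ)[p]$ for all
$n$. Let $\eta:H\to Q$ and $\theta:G\to C$ be homomorphisms with
$\pi\theta=\eta\varphi$ on $L$. Then there is a homomorphism
$\tilde\eta:H\to C$ such that $\pi\tilde\eta=\eta$, and
$\tilde\eta\varphi=\theta$ on $L$.
\end{lemma}
\begin{proof}
We define $\tilde\eta$ along the chain, in such a way that it does not decrease
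heights. At limit stages we take unions. At a step of type (b), the formula for
heights shows that $\varphi$ is injective on $L_i$ and that the sum
$M+\varphi(L_i)$ is direct. We put
$\tilde\eta(z+\varphi(g))=\tilde\eta(z)+\theta(g)$, which has height at least
$\min(h(z),h(g))$.

At a step of type (a), we may assume that $M'/M$ has order $p$, since finite
extensions of closed subgroups are closed. As $M$ is closed, we can write
$M'=M+\gen x$ with $x$ of maximal height $n<\infty$ in its coset. Then
$h(x+z)=\min(n,h(z))$ for all $z\in M$. Since $\tilde\eta(px)\in p^{n+1}C$, there
is $c\in p^nC$ with $pc=\tilde\eta(px)$. The element $\eta(x)-\pi(c)$ lies in
$(p^nQ)[p]$, so after changing $c$ by an element of $(p^nC)[p]$ we have
$\pi(c)=\eta(x)$. Setting $\tilde\eta(x)=c$ gives the required extension.
\end{proof}

\subsection{The criterion for isomorphism}

\begin{theorem}\label{thm:main}
Let $K$ be a field of the first kind, of characteristic different from $p$. Let
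$G$ be an unbounded direct sum of torsion-complete $p$-groups, or more
generally of Baire groups, and let $H$ be any abelian $p$-group. Then
$KH\cong KG$ if and only if $G$ and $H$ are stably isomorphic and
$\kappa_n(G)=\kappa_n(H)$ for all $n\in s(K)\cup\{0\}$.
\end{theorem}
\begin{proof}
If the conditions hold, then $H$ is separable and unbounded, so
Theorem~\ref{thm:sufficient} applies.

Conversely, suppose that $KH\cong KG$. By Lemma~\ref{lem:invariants}, the group
$H$ is separable and the cardinals agree. Let $\varphi$ and $L$ be as above.
Lemma~\ref{lem:lift}, with $C=G$, $Q=0$ and $\theta=1$, gives $\varphi':H\to G$
such that $\varphi'\varphi$ is the identity on $L$. Thus $\varphi'\varphi-1$
factors through the $\Sigma$-cyclic group $G/L$.

The endomorphism $\eta=\varphi\varphi'-1$ of $H$ vanishes on $\varphi(L)$. Let
$\pi:C\to H$ be a surjection with pure kernel and $C$ $\Sigma$-cyclic.
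Lemma~\ref{lem:lift}, with $\theta=0$, shows that $\eta$ factors through $C$.
Hence $G$ and $H$ are stably isomorphic by Lemma~\ref{lem:stable}.
\end{proof}

\section{The torsion-complete case}\label{sec:complete}

When both groups are Baire groups, the $\Sigma$-cyclic groups in
(\ref{eqn:stable}) can be taken to be bounded.

\begin{lemma}\label{lem:small}
A negligible homomorphism defined on a Baire group $G$ vanishes on $(p^NG)[p]$
for some $N$.
\end{lemma}
\begin{proof}
It suffices to consider $a:G\to C=\bigoplus_nC_n$, where $C_n$ is a direct sum
of cyclic groups of order $p^n$. The preimages in $G[p]$ of the subgroups
$C_1\oplus\cdots\oplus C_m$ are closed and cover $G[p]$. So one of them contains
$(p^NG)[p]$ for some $N\ge m$. Since $C_1\oplus\cdots\oplus C_m$ meets $p^NC$
trivially, $a$ vanishes on $(p^NG)[p]$.
\end{proof}

\begin{theorem}\label{thm:baire}
Let $G$ and $H$ be unbounded Baire groups. Then $KG\cong KH$ if and only if
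(\ref{eqn:cardinals}) holds and $G$ and $H$ have isomorphic $N$-tails for
some~$N$.
\end{theorem}
\begin{proof}
Groups with isomorphic tails are stably isomorphic, so by
Theorem~\ref{thm:main} we need only prove the converse. Let $\varphi$ and
$\varphi'$ be as in Lemma~\ref{lem:stable}. By Lemma~\ref{lem:small}, for large
$N$ they induce mutually inverse maps between $(p^NG)[p]$ and $(p^NH)[p]$, which
necessarily preserve heights. Let $G'$ and $H'$ be $N$-tails. The composite of
$\varphi|_{G'}$ with the projection to $H'$ then preserves heights, and so is
injective. Its image is a pure subgroup containing $H'[p]$, and is therefore
all of $H'$.
\end{proof}

An $N$-tail of a torsion-complete group $G$ is the torsion-complete group with
invariants $f_n(G)$ for $n>N$ and $0$ for $n\le N$. This gives a complete set of
numerical invariants.

\begin{corollary}\label{cor:complete}
Let $G$ and $H$ be unbounded torsion-complete groups. Then $KG\cong KH$ if and
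only if $f_n(G)=f_n(H)$ for all but finitely many $n$, and
$\sum_{r>n}f_r(G)=\sum_{r>n}f_r(H)$ for all $n\in s(K)\cup\{0\}$.
\end{corollary}

For $K=\Q$ the set $s(K)\cup\{0\}$ consists of all $n\ge0$. If the basic
subgroups are countable, then the second condition is automatic for every $K$.

Torsion-completeness itself is not determined by the algebra. Indeed, if $B$ is
a basic subgroup of an unbounded torsion-complete group $G$, then
$K[G\oplus B]\cong KG$ by Proposition~\ref{prop:absorb}, while $G\oplus B$ is not
a Baire group by Lemma~\ref{lem:small}.

\section{Examples of separable groups}\label{sec:examples}

\subsection{Dense subgroups of corank one}
Put $\cc=2^{\aleph_0}$. Let $B=\bigoplus_{n\ge0}\Z/p^{n+1}\Z$, and let $\ol B$ be
the torsion subgroup of the corresponding product. We write
$$T=\ol B[p]=\prod_{n\ge0}\F_p\,\varepsilon_n,\qquad
T_n=(p^n\ol B)[p]=\prod_{m\ge n}\F_p\,\varepsilon_m.$$
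Let $\lambda:T\to\F_p$ be a non-zero linear form vanishing on $B[p]$. The group
$\ol B/B$ is divisible with socle $T/B[p]$, so we can choose
$B\subset A_\lambda\subset\ol B$ such that $A_\lambda/B$ is a divisible hull of
$\ker\lambda/B[p]$. Then $A_\lambda$ is pure in $\ol B$, has basic subgroup $B$
and socle $\ker\lambda$, and satisfies $\ol B/A_\lambda\cong\Lambda$. Each
$A_\lambda[p^k]$ has finite index in the complete group $\ol B[p^k]$, so
$A_\lambda$ is a Baire group.

The familiar argument for counting pure subgroups of $\ol B$ (see
\cite[Ch.~XI]{fuchs}) can now be applied to their algebras.

\begin{proposition}\label{prop:many}
The algebras $KA_\lambda$ fall into $2^\cc$ isomorphism classes.
\end{proposition}
\begin{proof}
There are $2^\cc$ choices for $\ker\lambda$. If
$KA_\lambda\cong KA_{\lambda'}$, then Theorem~\ref{thm:baire} gives a
height-preserving isomorphism $\ker\lambda\cap T_N\to\ker\lambda'\cap T_N$ for
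some $N$. Both groups are dense in $T_N$, so it extends to a continuous
automorphism of $T_N$. There are only $\cc$ such automorphisms, and
$\ker\lambda'=B[p]+(\ker\lambda'\cap T_N)$. Hence each isomorphism class arises
from at most $\cc$ kernels.
\end{proof}

The groups $A_\lambda$ all have cardinality $\cc$, and there are only $\cc$
sequences of cardinals not exceeding $\cc$. So no countable list of cardinal
invariants bounded by $|G|$ classifies the algebras of separable groups.

\subsection{Units of $p$-power order}
For a separable group $A$, let $S(A)$ be the group of locally constant
$\Gamma$-equivariant functions $X(A)\to\Lambda$ vanishing at $0$. It contains
$A$, and the Fourier transform identifies it with the group of units of
$p$-power order and augmentation $1$ in $KA$. It plays the role of the
Lipschitz-free space in \cite{gk}.

\begin{lemma}\label{lem:units}
Let $A$ be separable and $S=S(A)$.
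\begin{enumerate}
\item For $n\in s$, every element of $p^nS$ vanishes on $X(A)[p^n]$, and every
element of $S[p]$ vanishing there lies in $p^nS$. In particular $S$ is
separable.
\item There is an isomorphism $KS\cong K[A\oplus S/A]$.
\end{enumerate}
\end{lemma}
\begin{proof}
An equivariant function maps $X(A)[p^n]$ into
$\Lambda^{\Gamma_n}=\Lambda[p^n]$, which gives the first assertion of (1).
Separability follows because the torsion of $X(A)$ is dense.

Now suppose that $f\in S[p]$ vanishes on $X(A)[p^n]$. It factors through
$X(A_0)$ for a finite subgroup $A_0$, which we may take to be a direct summand
since $A$ is separable. Then $f$ vanishes on $X(A_0)[p^n]$. In each
$\Gamma$-orbit outside this set, choose a point $x$ and an element
$f'(x)\in\Lambda[p^{n+1}]$ with $p^nf'(x)=f(x)$. The stabilizer of $x$ is
contained in $\Gamma_{n+1}$, so $f'$ extends to an equivariant function which is
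zero on $X(A_0)[p^n]$. Then $p^nf'=f$.

For (2), evaluation defines a continuous $\Gamma$-equivariant section
$\sigma:X(A)\to X(S)$ of the restriction map. The map
$(x,z)\mapsto\sigma(x)+z$ is then an equivariant homeomorphism
$X(A)\times X(S/A)\to X(S)$.
\end{proof}

\subsection{Isomorphic algebras without stable isomorphism}

\begin{theorem}\label{thm:nonlinear}
There is a linear form $\lambda$ such that $A=A_\lambda$ is not isomorphic to a
direct summand of $S(A)\oplus C$ for any $\Sigma$-cyclic group $C$. In particular
$A$ is not a direct summand of $S(A)$, and the separable groups
$$S(A)\qquad\text{and}\qquad A\oplus S(A)/A$$
have isomorphic group algebras over $K$ but are not stably isomorphic.
\end{theorem}
\begin{proof}
The last sentence follows from the first, together with
Lemmas~\ref{lem:units} and~\ref{lem:invariants}.

By a \emph{product} on $T_N$ we mean a multilinear map $\mu:T_N^{\,p}\to T_N$ in
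$p$ variables such that $\mu(x,\ldots,x)=x$ for all $x$, and
$\mu(x_1,\ldots,x_p)\in T_n$ whenever some $x_i\in T_n$, for $n\ge N$.
Coordinatewise multiplication is an example. Products are continuous, so there
are at most $\cc$ of them, even as $N$ varies.

Suppose that $A=A_\lambda$ is isomorphic to a summand of $S\oplus C$, where
$S=S(A)$. Then there are $\alpha:A\to S$ and $\rho:S\to A$ with $\rho\alpha-1$
negligible. By Lemma~\ref{lem:small}, $\rho\alpha$ is the identity on
$V=\ker\lambda\cap T_N$ for some $N\ge n_K$. Identify $\Lambda[p]$ with $\F_p$.
Since $\gamma^p\equiv\gamma\bmod p$ for $\gamma\in\Gamma$, the pointwise product
of $p$ elements of $S[p]$ is again in $S[p]$. We may therefore define
$$\mu:V^p\to\ker\lambda,\qquad
\mu(x_1,\ldots,x_p)=\rho\bigl(\alpha(x_1)\cdots\alpha(x_p)\bigr).$$
Since $\alpha(x)^p=\alpha(x)$, we have $\mu(x,\ldots,x)=x$. By
Lemma~\ref{lem:units}(1), the value of $\mu$ lies in $T_n$ if one of its
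arguments does. As $V$ is dense in $T_N$, the map $\mu$ extends by uniform
continuity to a product on $T_N$.

It therefore suffices to construct $\lambda$ so that for every $N$ and every
product $\mu$ on $T_N$, there are $x,y\in\ker\lambda\cap T_N$ with
$\lambda(\mu(x,\ldots,x,y))\ne0$. We treat the products in turn, by a
transfinite induction of length at most $\cc$, starting from the zero form on
$B[p]$. At each stage $\lambda$ has been defined on a subspace $W$ of
cardinality less than $\cc$. We shall find $x,y\in T_N$ such that $x$, $y$ and
$\mu(x,\ldots,x,y)$ are linearly independent modulo $W$, and give these elements
the values $0$, $0$ and $1$. At the end we extend $\lambda$ arbitrarily to $T$.

Put $M_x(y)=\mu(x,\ldots,x,y)$. For $n\ge N$, the operator $M_x$ acts on
$T_n/T_{n+1}$ by a scalar $c_n(x)$, which depends only on $x$ modulo $T_{n+1}$.
The function $t\mapsto c_n(x+t\varepsilon_n)$ is a polynomial of degree $p-1$
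with leading coefficient $c_n(\varepsilon_n)=1$, so it is not constant on
$\F_p$. Thus, whatever the even-numbered coordinates of $x$, we can choose the
odd-numbered ones successively so that $c_n(x)\ne c_{n-1}(x)$ for all odd $n>N$.
This gives $\cc$ choices for $x$, and we take one which is not in $W$.

For each $b\in\F_p$, the operator $M_x-b$ is non-zero on infinitely many of the
quotients $T_n/T_{n+1}$. Its image is therefore an infinite compact group, and
has cardinality $\cc$. Writing $W'=W+\F_px$, we see that the $p+1$ subspaces
$$T_N\cap W'\qquad\text{and}\qquad\{\,y\in T_N\mid(M_x-b)y\in W'\,\}
\quad(b\in\F_p)$$
all have infinite index in $T_N$. A group is not a finite union of subgroups of
infinite index, so there is a $y\in T_N$ lying in none of them. Then $x$, $y$ and
$M_x(y)$ are linearly independent modulo $W$, as required.
\end{proof}

\end{document}
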